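\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Ex}{\mathbb{E}^x}
\newcommand{\px}{\mathbb{P}^x}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Killed Feller generators by penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Baeumer, Luks and Meerschaert that identifies the generator of a doubly Feller process killed on leaving a regular bounded domain. The proof combines one comparison inequality with one linear fixed point equation. It needs no exit time estimate and no bound on the symbol. Its main step also covers processes for which the exit time method fails, as an example shows.
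\end{abstract}

\maketitle

\section{Introduction}

Killed Markov processes have long been used to solve Dirichlet problems \cite{Dynkin}. After a time change by an inverse stable subordinator, they also solve time-fractional diffusion equations on a bounded domain $\Omega$, see for example \cite{CMN,MNV}. When the generator $L$ of the process is nonlocal and not self-adjoint, a basic question is which operator appears in these equations. Baeumer, Luks and Meerschaert \cite{BLM} answered this question. Their main theorem \cite[Theorem 2.7]{BLM} obtains the killed generator $L_\Omega$ from the integro-differential formula for $L$, applied to functions that vanish off $\Omega$, by taking locally uniform limits. Killed generators can also be described through Dynkin's characteristic operator, see Kwa\'snicki \cite[Section 2]{Kwasnicki} for L\'evy processes, and the recent preprint of Kunze and Mui \cite{KM} for Feller processes.

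In this note, we prove the main theorem of \cite{BLM} by a shorter route, with the same hypotheses and conclusions (Theorem \ref{main}). The original proof first shows that the free and killed semigroups differ locally by $o(t)$, using an exit time estimate in terms of the symbol \cite[Theorem 5.1]{BSW}. It then transfers this to the resolvents, proves that the limits involved are unique, identifies the pointwise generator on locally smooth functions, and removes cutoffs using bounds on the jump kernel. We replace the first two steps by a fixed point equation, omit the next two, and do the last in one inequality. Apart from the theorem of Chung \cite{Chung}, which is needed to define $L_\Omega$, we quote only Dynkin's formula and the elementary properties of resolvents.

Our method is to approximate $f\in\D(L_\Omega)$ by the solution $\varphi\in\D(L)$ of
\[L\varphi-L_\Omega f=V(\varphi-f),\]
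where $V=1$ on a given compact subset of $\Omega$, and $V$ is large off $\Omega$. A comparison inequality forces the maximum of $|\varphi-f|$ out of $\Omega$, and there the large potential makes it small. Imposing Dirichlet conditions by large potentials is an old idea, see for example Arendt and Batty \cite{AB}, and the comparison inequality is a form of Dynkin's maximum principle \cite[Chapter V]{Dynkin}. From \cite{BLM} we keep the use of $(I-L_\Omega)^{-1}$ for the converse inclusion, and the final passage through a core and a cutoff. We have not seen the penalization argument used for this theorem. Only the abstract and part of the introduction of \cite{KM} were available to us, so we make no detailed comparison with that work.

The whole proof is in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} are complements. They recover the pointwise description of $L_\Omega$ in \cite[Theorem 2.3]{BLM} when test functions belong to $\D(L)$, and show that it can fail otherwise.

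\section{The generator of the killed process}\label{sec2}

Let $X_t$ be a Feller process on $\Rd$ with right-continuous paths. Its lifetime may be finite, and all functions vanish at the cemetery point. Write $P_tf(x)=\Ex[f(X_t)]$ for its semigroup on $C_0(\Rd)$, $\|\cdot\|$ for the supremum norm, and $L$ for the generator. We use two standard facts \cite[Chapter 17]{KAL}. First, for $\lambda>0$ the resolvent $R_\lambda=(\lambda-L)^{-1}$ of a Feller semigroup is a positive operator onto $\D(L)$, and
\begin{equation}\label{res}
\|\lambda R_\lambda h\|\leq\|h\|,\qquad \lim_{\lambda\to\infty}\|\lambda R_\lambda h-h\|=0,\qquad h\in C_0(\Rd).
\end{equation}
Second, for $\varphi\in\D(L)$ and any bounded stopping time $\sigma$, Dynkin's formula holds:
\begin{equation}\label{dynkin}
\Ex[\varphi(X_\sigma)]-\varphi(x)=\Ex\left[\int_0^\sigma L\varphi(X_s)\,ds\right].
\end{equation}

Let $\Omega\subset\Rd$ be a bounded domain, with exit time $\tau=\inf\{t>0:X_t\notin\Omega\}$. We regard $C_0(\Omega)$ as the space of continuous functions on $\Rd$ that vanish off $\Omega$. If the process starts in $\Omega$, then right-continuity gives $\tau>0$, and $X_\tau\notin\Omega$ when $\tau<\infty$. Hence the killed semigroup satisfies
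\begin{equation}\label{killed}
P^\Omega_tf(x):=\Ex[f(X_t);\,t<\tau]=\Ex[f(X_{t\wedge\tau})],\qquad f\in C_0(\Omega),\ x\in\Omega.
\end{equation}
We assume throughout that $X_t$ is \emph{doubly Feller}, meaning that $P_t$ also maps bounded Borel functions to continuous functions for $t>0$, and that $\Omega$ is \emph{regular}, meaning that $\px(\tau=0)=1$ for all $x\in\partial\Omega$. Under these assumptions $P_t^\Omega$ is a Feller semigroup on $C_0(\Omega)$ \cite[p.~68]{Chung}, and this is the only use we make of them. Let $L_\Omega$ denote its generator. In particular, $I-L_\Omega$ maps $\D(L_\Omega)$ bijectively onto $C_0(\Omega)$.

Every compact subset of $\Omega$ lies in one of the increasing compact sets $K_n=\{x:\operatorname{dist}(x,\Rd\setminus\Omega)\geq 1/n\}$. Fix $\psi_n\in C_c^\infty(\Omega)$ with $0\leq\psi_n\leq1$ and $\psi_n=1$ on $K_n$. We begin by comparing the two generators.

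\begin{lemma}\label{compare}
Let $\varphi\in\D(L)$, $f\in\D(L_\Omega)$ and $u=\varphi-f$. If $x\in\Omega$ and $|u(x)|=\|u\|$, then
\[u(x)\bigl(L\varphi(x)-L_\Omega f(x)\bigr)\leq0 .\]
\end{lemma}

\begin{proof}
By \eqref{dynkin} and \eqref{killed},
\[\frac{\Ex[u(X_{t\wedge\tau})]-u(x)}{t}=\Ex\left[\frac1t\int_0^{t\wedge\tau}L\varphi(X_s)\,ds\right]-\frac{P_t^\Omega f(x)-f(x)}{t}.\]
The product of the left-hand side with $u(x)$ is nonpositive, since $|u(x)|=\|u\|$. The right-hand side tends to $L\varphi(x)-L_\Omega f(x)$ as $t\searrow0$, by bounded convergence, since $\tau>0$ and the paths are right-continuous.
\end{proof}

Next we recover $L_\Omega$ from $L$. The statement is that of \cite[Theorem 2.5]{BLM}.

\begin{theorem}\label{closure}
Let $f,g\in C_0(\Omega)$. Then $f\in\D(L_\Omega)$ and $L_\Omega f=g$ if and only if there exist $\varphi_n\in\D(L)$ such that $\|\varphi_n-f\|\to0$ and $L\varphi_n\to g$ uniformly on compact subsets of $\Omega$.
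\end{theorem}

\begin{proof}
Suppose that $L_\Omega f=g$. Fix $n$, write $\psi=\psi_n$, and let $\lambda>1$. The operator $u\mapsto(\lambda-1)R_\lambda(\psi u)$ on $C_0(\Rd)$ has norm at most $1-1/\lambda$, so the equation
\begin{equation}\label{fixed}
u=R_\lambda(\lambda f-g)-f+(\lambda-1)R_\lambda(\psi u)
\end{equation}
has a solution $u\in C_0(\Rd)$. Then $\varphi=f+u$ lies in the range $\D(L)$ of $R_\lambda$, and applying $\lambda-L$ to $\varphi$ gives
\begin{equation}\label{penal}
L\varphi-g=Vu,\qquad\text{where}\quad V=\lambda-(\lambda-1)\psi\geq1 .
\end{equation}
Choose $x\in\Rd$ with $|u(x)|=\|u\|$. If $x\in\Omega$, then Lemma \ref{compare} yields $V(x)u(x)^2\leq0$, so $u=0$. If $x\notin\Omega$, then $\psi(x)=0$, so the last term of \eqref{fixed} at $x$ has modulus at most $\|u\|\,\lambda R_\lambda\psi(x)\leq\|u\|\,\|\lambda R_\lambda\psi-\psi\|$. In either case
\[\|u\|\leq\|\lambda R_\lambda f-f\|+\lambda^{-1}\|g\|+\|u\|\,\|\lambda R_\lambda\psi-\psi\| .\]
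By \eqref{res}, it follows that $\|u\|<1/n$ for large $\lambda$. Let $\varphi_n=\varphi$ for such a $\lambda$. Then $\|\varphi_n-f\|<1/n$, and since $V=1$ on $K_n$, \eqref{penal} shows that $|L\varphi_n-g|<1/n$ on $K_n$.

Conversely, let $\varphi_n$ be as in the statement. Put $w=(I-L_\Omega)^{-1}(f-g)$ and $u=f-w\in C_0(\Omega)$, so that $L_\Omega w=g-u$. It suffices to show that $u=0$. The functions $u_n=\varphi_n-w$ converge uniformly to $u$, so if $x_n$ maximizes $|u_n|$, then $|u(x_n)|\to\|u\|$. If $u\neq0$, then $x_n$ eventually lies in the compact set $\{|u|\geq\|u\|/2\}\subset\Omega$, and Lemma \ref{compare} gives the contradiction
\[0\geq u_n(x_n)\bigl(L\varphi_n(x_n)-g(x_n)+u(x_n)\bigr)\longrightarrow\|u\|^2 .\qedhere\]
\end{proof}

Now we turn to the explicit formula. Write $C_0^2(\Rd)$ for the functions that belong to $C_0(\Rd)$ together with their first and second derivatives. For the rest of this section we suppose, as in \cite[Theorem 2.7]{BLM}, that $C_0^2(\Rd)\subset\D(L)$, and that $L$ is given there by
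\begin{equation}\label{PDO}\begin{split}
L^pf(x)={}&-c(x)f(x)+l(x)\cdot\nabla f(x)+\sum_{i,j}Q_{ij}(x)\,\partial_i\partial_jf(x)\\
&+\int_{y\neq0}\bigl(f(x+y)-f(x)-y\cdot\nabla f(x)I\{|y|<1\}\bigr)\,N(x,dy),
\end{split}\end{equation}
where $c(x)\geq0$, $Q(x)$ is nonnegative definite, and $N(x,\cdot)$ is a positive measure that integrates $\min(|y|^2,1)$. The formula \eqref{PDO} makes sense for every $f\in C_0(\Rd)$ that is $C^2$ near $x$. In particular, it defines $L^pf$ on $\Omega$ for all $f$ in
\[C_0^2(\Omega):=C_0(\Omega)\cap C^2(\Omega).\]
The derivatives of such a function may be unbounded near $\partial\Omega$. The next lemma shows that cutting off near the boundary does no harm.

\begin{lemma}\label{cutoff}
Suppose that $h_n\in C_0(\Rd)$ are $C^2$ in $\Omega$, and that $\|h_n-f\|\to0$ for some $f\in C_0(\Omega)$. Then $\|\psi_nh_n-f\|\to0$, and $L^p(\psi_nh_n)-L^ph_n\to0$ uniformly on compact subsets of $\Omega$.
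\end{lemma}

\begin{proof}
Let $w_n=(1-\psi_n)h_n$. Then $\|w_n\|\leq\|h_n-f\|+\sup_{x\notin K_n}|f(x)|\to0$, which gives the first claim. For a compact set $K\subset\Omega$, take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $K$. Once $K_n$ contains the support of $\chi$, we have $|w_n|\leq\|w_n\|(1-\chi)$. Since $w_n=0$ and $\chi=1$ near each $x\in K$, \eqref{PDO} yields
\[\begin{split}
|L^pw_n(x)|&\leq\|w_n\|\int_{y\neq0}\bigl(1-\chi(x+y)\bigr)\,N(x,dy)\\
&=\|w_n\|\bigl(-L\chi(x)-c(x)\bigr)\leq\|w_n\|\,\|L\chi\|
\end{split}\]
for all $x\in K$, and this proves the second claim.
\end{proof}

We can now prove the main result, which is \cite[Theorem 2.7]{BLM}.

\begin{theorem}\label{main}
Let $X_t$ be a doubly Feller process on $\Rd$ and $\Omega$ a regular bounded domain. Suppose that $C_0^2(\Rd)$ is a core for $L$, on which $L=L^p$.
\begin{enumerate}
\item Every $f\in\D(L_\Omega)$ is the uniform limit of functions $f_n\in C_0^2(\Omega)$ such that $L^pf_n\to L_\Omega f$ uniformly on compact subsets of $\Omega$.
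\item Let $f,g\in C_0(\Omega)$ and $f_n\in C_0^2(\Omega)$. If $f_n\to f$ uniformly, and $L^pf_n\to g$ uniformly on compact subsets of $\Omega$, then $f\in\D(L_\Omega)$ and $L_\Omega f=g$.
\end{enumerate}
In particular, every $f\in C_0^2(\Omega)$ with $L^pf\in C_0(\Omega)$ belongs to $\D(L_\Omega)$, and $L_\Omega f=L^pf$ on $\Omega$.
\end{theorem}

\begin{proof}
For (1), take $\varphi_n$ from Theorem \ref{closure}. By the definition of a core, there are $h_n\in C_0^2(\Rd)$ with $\|h_n-\varphi_n\|+\|L^ph_n-L\varphi_n\|<1/n$. Lemma \ref{cutoff} shows that $f_n=\psi_nh_n$ has the required properties.

For (2), let $\varphi_n=\psi_nf_n\in C_0^2(\Rd)\subset\D(L)$. By Lemma \ref{cutoff}, $\|\varphi_n-f\|\to0$ and $L\varphi_n=L^p\varphi_n\to g$ uniformly on compact subsets of $\Omega$, so Theorem \ref{closure} applies. The last assertion is (2) with $f_n=f$.
\end{proof}

\begin{remark}
Theorem \ref{closure} does not require $\D(L)$ to contain the test functions. The proof of the same statement in \cite{BLM} does use this property, and it approximates $f$ by $\lambda R_\lambda f$. Example \ref{localtime} shows that these approximants can fail in general.
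\end{remark}

\section{The pointwise generator}\label{sec3}

The proof in \cite{BLM} passes through the pointwise limit
\begin{equation}\label{sharp}
L^\sharp f(x)=\lim_{t\searrow0}\frac{P_tf(x)-f(x)}{t},
\end{equation}
which played no role in Section \ref{sec2}. Since the resulting description of $L_\Omega$ \cite[Theorem 2.3]{BLM} is of independent interest, we include it here. The argument is the one in \cite{BLM}, except that the exit time is bounded directly by the usual application of Dynkin's formula to a bump function. We write $L^\sharp f\in C_0(\Omega)$ if \eqref{sharp} exists at each point of $\Omega$ and agrees there with an element of $C_0(\Omega)$.

\begin{theorem}\label{pointwise}
Let $X_t$ be doubly Feller, let $\Omega$ be a regular bounded domain, and suppose that $C_c^\infty(\Omega)\subset\D(L)$. Then
\[\D(L_\Omega)=\{f\in C_0(\Omega):L^\sharp f\in C_0(\Omega)\}.\]
For such $f$ we have $L_\Omega f=L^\sharp f$ on $\Omega$, and \eqref{sharp} holds uniformly on compact subsets of $\Omega$.
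\end{theorem}

\begin{proof}
For $x\in K_n$, \eqref{dynkin} gives
\[\px(\tau\leq t)\leq\psi_n(x)-\Ex[\psi_n(X_{t\wedge\tau})]\leq t\|L\psi_n\| .\]
If $f\in C_0(\Omega)$, then $f(X_\tau)=0$ on $\{\tau<\infty\}$, so by the strong Markov property
\[\begin{split}
|P_tf(x)-P_t^\Omega f(x)|&=\bigl|\Ex[(P_{t-\tau}f-f)(X_\tau);\,\tau\leq t]\bigr|\\
&\leq t\|L\psi_n\|\sup_{s\leq t}\|P_sf-f\|=o(t).
\end{split}\]
This proves all the assertions about $f\in\D(L_\Omega)$. Conversely, suppose that $f$ and $g=L^\sharp f$ belong to $C_0(\Omega)$. By the first part, $u=f-(I-L_\Omega)^{-1}(f-g)$ satisfies $L^\sharp u=u$ on $\Omega$. At a point $x\in\Omega$ with $|u(x)|=\|u\|$ we have $u(x)(P_tu(x)-u(x))\leq0$, and hence $u(x)^2\leq0$. Thus $u=0$ and $f\in\D(L_\Omega)$.
\end{proof}

\begin{remark}
No assumption on test functions is stated in \cite[Theorem 2.3]{BLM}, but one enters its proof through \cite[Theorem 5.1]{BSW}. Example \ref{localtime} shows that it cannot simply be dropped. This does not affect the main theorem of \cite{BLM}, whose hypotheses include it.
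\end{remark}

\section{Applications}\label{sec4}

We close with two examples. The first recalls from \cite{BLM} how Theorem \ref{main} enters fractional Dirichlet problems. The second applies Theorem \ref{closure} to a process for which the conclusion of Theorem \ref{pointwise} fails.

\begin{example}
Let $X_t$ be a L\'evy process that has a density for each $t>0$, and let $\Omega$ be a regular bounded domain. The process is doubly Feller, because the convolution of an integrable function with a bounded one is continuous. Also $C_0^2(\Rd)$ is a core on which $L=L^p$ \cite[Theorem 31.5]{SAT}, so Theorem \ref{main} applies. Let $E_t$ be an independent standard inverse stable subordinator of index $0<\beta<1$. For $f\in\D(L_\Omega)$, the subordination theorem \cite[Theorem 3.1]{BM} shows that $v(x,t)=\Ex[f(X_{E_t});\,E_t<\tau]$ solves
\[\partial_t^\beta v=L_\Omega v;\qquad v(\cdot,0)=f,\]
where $\partial_t^\beta$ is the Caputo derivative. Theorem \ref{main} expresses the right-hand side through \eqref{PDO}, and it shows that any $f\in C_0^2(\Omega)$ with $L^pf\in C_0(\Omega)$ is an admissible initial function.
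\end{example}

\begin{example}\label{localtime}
Let $B_t$ be Brownian motion on $\R$ with generator $d^2/dx^2$ and semigroup $H_t$. Its resolvent $G_\lambda$ has kernel $e^{-k|x-y|}/(2k)$, where $k=\sqrt\lambda$. Normalize the local time at $0$ so that its inverse has Laplace exponent $\sqrt\lambda$, and let $\zeta$ be the first time that the local time exceeds an independent unit exponential variable. Then $B_\zeta=0$, the law of $\zeta$ has no atoms, and $\Ex[e^{-\lambda\zeta}]=e^{-k|x|}/(1+k)$. Let $X_t$ follow $B_t$ until time $\zeta$, jump to $1$, and start afresh. This is a Markov process, since local time is additive and the exponential law has no memory.

Let $U^x$ be the sum of the laws of the successive jump times under $\px$. This measure has no atoms, and summing a geometric series gives
\begin{equation}\label{renewal}
\int_0^\infty e^{-\lambda s}\,U^x(ds)=\frac{e^{-k|x|}}{1+k-e^{-k}} .
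\end{equation}
Taking $\lambda=1/t$, we see that $U^x[0,t]\leq e\sqrt t\,e^{-|x|/\sqrt t}$. Inserting the jumps into the Brownian path one at a time, and summing the resulting changes in expectation, we get for bounded Borel $h$
\begin{equation}\label{duhamel}
P_th(x)=H_th(x)+\int_0^t\bigl(H_{t-s}h(1)-H_{t-s}h(0)\bigr)\,U^x(ds).
\end{equation}
The integrand is bounded, and continuous for $s<t$. By \eqref{renewal} and the continuity theorem for Laplace transforms, the restriction of $U^x$ to $[0,t]$ is weakly continuous in $x$, so $P_th$ is continuous. The bound on $U^x[0,t]$ now shows that $P_t$ preserves $C_0(\R)$ and is strongly continuous there. Hence $X_t$ is doubly Feller. The domain $\Omega=(-1,1)$ is regular, since the process is Brownian until its first jump.

Choose $f\in C_0(\Omega)$, smooth in $\Omega$, with $f=0$ on $(-1,1/2]$ and $f(x)=1-x$ on $[3/4,1)$. The test function $\varphi_n=\psi_nf$ vanishes near $0$ and $1$, so $\|P_t\varphi_n-H_t\varphi_n\|=o(t)$ by \eqref{duhamel}. Hence $\varphi_n\in\D(L)$ and $L\varphi_n=\varphi_n''$. Theorem \ref{closure} gives $f\in\D(L_\Omega)$ and $L_\Omega f=f''$ on $\Omega$, so that $L_\Omega f(0)=0$.

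On the other hand, $G_\lambda f(0)=O(e^{-k/2})$ and $G_\lambda f(1)\sim1/(2k^3)$ as $\lambda\to\infty$. Taking Laplace transforms in \eqref{duhamel}, we find that
\[\lambda^2R_\lambda f(0)=k^4\left(G_\lambda f(0)+\frac{G_\lambda f(1)-G_\lambda f(0)}{1+k-e^{-k}}\right)\longrightarrow\frac12 .\]
If $P_tf(0)$ were $o(t)$, this limit would be zero. Since $f(0)=0$, the identity $L^\sharp f(0)=L_\Omega f(0)$ is therefore false. Moreover, $L(\lambda R_\lambda f)(0)=\lambda^2R_\lambda f(0)$ does not converge to $L_\Omega f(0)$, so the functions $\lambda R_\lambda f$ cannot serve as the approximants in Theorem \ref{closure}.
\end{example}

\end{document}
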